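\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\En}{\mathcal E}

\begin{document}

\begin{center}
{\Large Sharp constants in Ul'yanov's inequality\\[2pt] for moduli of continuity of rearrangements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
{\bf Abstract:} {\small We consider the inequality
$$
\omega(f^*;\delta)_p\le C\,\omega(f;\delta)_p,\qquad 1\le p<\infty,
$$
between the moduli of continuity of a function $f\in L^p[0,1]$ and of its
non-increasing rearrangement. Oswald and Wik proved it in the 1970s with $C=2$.
We show that, for every $0<\delta\le1/4$, the best constant independent of $p$
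is the golden ratio $(1+\sqrt5)/2$. For $p\ge3$ this remains true for all
$\delta\le1/2$. We also prove that the constant $2$ is not optimal for
$\delta\le1/2$, although it is optimal on the full range $0<\delta\le1$.}

\section{Introduction}

\noindent
Relations between the smoothness of a function and that of its rearrangement
were brought into embedding theory by P.L. Ul'yanov \cite{U1,U2} (see
\cite{K1,K2} for surveys of the later developments). Let $f\in L^p[0,1]$,
$1\le p<\infty$, and let $f^*$ be the non-increasing rearrangement of $|f|$.
The modulus of continuity of $f$ is
$$
\omega(f;\delta)_p=\sup_{0<h\le\delta}
\bigg(\int_0^{1-h}|f(x+h)-f(x)|^p\,dx\bigg)^{1/p},\qquad 0<\delta\le1 .
$$
Ul'yanov's work led to the problem of establishing the inequality
\begin{equation}\label{ul}
\omega(f^*;\delta)_p\le C\,\omega(f;\delta)_p
\end{equation}
with an absolute constant $C$, and of finding the least such constant. Oswald
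\cite{O} and, independently, Wik \cite{W} proved that (\ref{ul}) holds with
$C=2$ for all $1\le p<\infty$ and $0<\delta\le1/2$ (see also Brudnyi \cite{B}).
As far as we know, the value $2$ has not been improved since, and the best
constant has remained unknown (cf.\ \cite{K2}).
\medskip

The situation is simpler if the supremum over $h$ is replaced by an average.
Indeed, Garsia and Rodemich \cite{GR} proved that
\begin{equation}\label{gr}
\iint_{|x-y|<\delta}|f^*(x)-f^*(y)|^p\,dx\,dy\le
\iint_{|x-y|<\delta}|f(x)-f(y)|^p\,dx\,dy .
\end{equation}
Together with the triangle inequality, this gives (\ref{ul}) with $C=2$. Some
loss in passing from (\ref{gr}) to (\ref{ul}) is unavoidable, because large
differences of $f$ which are spread over all shifts may be concentrated near a
single shift after rearrangement.
\medskip

Let $C_p(\delta)$ be the least constant in (\ref{ul}) for given $p$ and
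$\delta$, and set
$$
C(\delta)=\sup_{1\le p<\infty}C_p(\delta).
$$
Our main result (Theorem~\ref{Main}) states that
\begin{equation}\label{gold}
C(\delta)=\frac{1+\sqrt5}{2},\qquad\text{for every}\quad 0<\delta\le\frac14 .
\end{equation}
The same constant is valid and optimal for $\delta\le1/3$ if we consider only
$p\ge2$, and for $\delta\le1/2$ if we consider only $p\ge3$
(Theorems~\ref{Main} and \ref{Half}). Moreover, $C(\delta)<1.91$ for all
$\delta\le1/2$, whereas $C(1)=2$ (Corollary~\ref{Two}). We do not know whether
(\ref{gold}) extends to $1/4<\delta\le1/2$ (see Remark~\ref{open}).
\medskip

The proof rests on a strengthened form of (\ref{gr}), which takes into account
the differences with step exactly $\delta$. We obtain it by splitting the
interval into arithmetic progressions with this step. The golden ratio appears
afterwards, in an estimate for monotone functions near an end point of the
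interval.
\medskip

Section 2 contains two reductions and some numerical inequalities. In Section 3
we study the decomposition into progressions and prove the refinements of
(\ref{gr}) (Theorems~\ref{GR1} and \ref{GR2}). The examples giving the lower
bounds are constructed in Section 4. The main theorem is proved in Section 5,
and Section 6 deals with the steps $\delta>1/4$.
\medskip

In what follows $1\le p<\infty$, $|A|$ is the Lebesgue measure of a set $A$,
$x_+=\max(x,0)$, and
$$
\f=\frac{1+\sqrt5}2,\qquad \tau=\frac1\f=0.61803\ldots
$$
Thus, $1+\tau=\f$ and $\tau+\tau^2=1$.

\section{Auxiliary results}

\noindent
It is convenient to fix the step and to vary the length of the interval. Let
$L>1$ and
$$
\Sigma=\{(x,y):\ 0<x<y<L,\ \ y-x<1\}.
$$
For a nonnegative $f\in L^p[0,L]$, set
$D(f;h)=\int_0^{L-h}|f(x+h)-f(x)|^p\,dx$ and
$$
\Omega(f)=\sup_{0<h\le1}D(f;h),\qquad V(f)=D(f;1),
$$
$$
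U(f)=\int_0^1D(f;h)\,dh=\iint_\Sigma|f(x)-f(y)|^p\,dx\,dy .
$$
Clearly,
\begin{equation}\label{UV}
U(f)+\theta V(f)\le(1+\theta)\,\Omega(f),\qquad\theta\ge0 .
\end{equation}
We take $f^*$ to be right-continuous. For $0<x<y<L$ and $H\subset\Sigma$ we write
$$
E(x,y)=(f^*(x)-f^*(y))^p,\qquad \En(H)=\iint_HE(x,y)\,dx\,dy,
$$
and $\Delta(x)=E(x,x+1)$. In this notation $V(f^*)=\int_0^{L-1}\Delta(x)\,dx$.
Finally, $H'$ denotes the image of $H$ under the reflection
$(x,y)\mapsto(L-y,L-x)$.

\begin{lem}\label{Scale} Let $0<\delta\le1$.
\begin{enumerate}
\item If $V(f^*)\le c\,\Omega(f)$ for all $L>1$ with $L\ge1/\delta$ and all
nonnegative $f\in L^p[0,L]$, then $C_p(\delta)^p\le c$.
\item If $L=1/\delta>1$, then $V(f^*)\le C_p(\delta)^p\,\Omega(f)$ for all
nonnegative $f\in L^p[0,L]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F\in L^p[0,1]$ and $0<h\le\delta$, $h<1$. Set $L=1/h$ and $f(x)=|F(hx)|$.
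Then
$$
hV(f^*)=\int_0^{1-h}|F^*(x+h)-F^*(x)|^p\,dx,\qquad
h\,\Omega(f)\le\omega(F;\delta)_p^p .
$$
This gives (1). If $F\ge0$ and $h=\delta$, the last inequality is an equality,
and we get (2).
\end{proof}

Next we pass from functions to pairs of sets. Reductions of this kind are
standard (see \cite{GR,AL}). For disjoint measurable sets $A,B\subset[0,L]$, let
$$
U(A,B)=|\{(x,y)\in A\times B:\ |x-y|<1\}|,
$$
and let $V(A,B)$ be the measure of the set of those $x$ for which one of the
points $x$, $x+1$ is in $A$ and the other is in $B$. Set also
$$
K(A,B)=\{(x,y):\ x<|A|,\ \ y\ge L-|B|\}.
$$

\begin{lem}\label{Layer} Let $\theta\ge0$ and let $\nu$ be a finite Borel
measure on $\{(x,y):0<x<y<L\}$. Assume that
$$
\nu(K(A,B))\le U(A,B)+\theta V(A,B)
$$
for all disjoint measurable $A,B\subset[0,L]$. Then, for any nonnegative
$f\in L^p[0,L]$,
$$
\int E\,d\nu\le U(f)+\theta V(f).
$$
\end{lem}
\begin{proof}
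There is a measure $\pi$ on $\{(s,t):0\le s\le t\}$ such that
$$
\pi\{(s,t):\ v\le s\le t<u\}=(u-v)^p,\qquad 0\le v\le u .
$$
For $p>1$ it has density $p(p-1)(t-s)^{p-2}$, and for $p=1$ it is the measure
$dt$ on the diagonal. Let $A_t=\{f>t\}$ and $B_s=\{f\le s\}$. By Fubini's theorem,
$$
U(f)=\int U(A_t,B_s)\,d\pi,\qquad V(f)=\int V(A_t,B_s)\,d\pi .
$$
The inequalities $f^*(x)>t$ and $f^*(y)\le s$ hold simultaneously if and only
if $(x,y)\in K(A_t,B_s)$. Hence $\int E\,d\nu=\int\nu(K(A_t,B_s))\,d\pi$, and
the lemma follows.
\end{proof}

We end this section with two elementary lemmas.

\begin{lem}\label{Convex} The inequality
\begin{equation}\label{convex}
(u+v)^p\le c_1u^p+c_2v^p,\qquad u,v\ge0,
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $c_1=c_2=2^{p-1}$;
\item[(b)] $c_1=\f^{p-1}$ and $c_2=c_1^2$;
\item[(c)] $p\ge2$, $c_1=2\f^{p-2}$, and $c_2=c_1^2/2$.
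\end{itemize}
\end{lem}
\begin{proof}
By convexity, (\ref{convex}) holds with $c_i=\theta_i^{1-p}$ whenever
$\theta_1,\theta_2>0$ and $\theta_1+\theta_2\le1$. In (a) we take
$\theta_i=1/2$, and in (b) we take $\theta_i=\tau^i$. In (c) we take
$\theta_i=(\tau^i)^{1-s}(1/2)^s$ with $s=1/(p-1)$. Then
$\theta_i\le(1-s)\tau^i+s/2$, so that $\theta_1+\theta_2\le1$.
\end{proof}

\begin{lem}\label{Num} Let $1\le p<2$, $\lambda=\f^{p-1}$, and
$$
\kappa=2^{p-1}\,\frac{1-\lambda\tau}{1-\lambda\tau^2},\qquad
\eta=2^{p-1}\,\frac{1-\lambda\tau}{\lambda}.
$$
Then $\kappa\le16/25$ and $2\eta\le\kappa+\eta\le1$.
\end{lem}
\begin{proof}
Write $\lambda=1+u$, where $0\le u<\tau$. Then
$$
1-\lambda\tau=\tau(\tau-u),\qquad 1-\lambda\tau^2=\tau(1-\tau u).
$$
Since $\f^3>4$, we have $2^{p-1}\le(1+u)^{3/2}\le1+\frac32u+\frac38u^2$.
Therefore
$$
\begin{aligned}
2^{p-1}(\tau-u)+0.64\,\tau u
&\le\tau+(2.14\,\tau-1)u-(1.5-0.375\,\tau)u^2\\
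&\le\tau+0.325\,u-1.25\,u^2\le\tau+0.0212<0.64 .
\end{aligned}
$$
This means that $\kappa<0.64$. It is clear that $\eta\le\kappa$. Finally,
$$
\kappa+\eta=2^{p-1}\,\frac{(\tau-u)(\f+\tau u)}{(1-\tau u)(1+u)},
$$
and $(\tau-u)(\f+\tau u)=1-2\tau u-\tau u^2\le(1-\tau u)^2$. Thus,
$$
\kappa+\eta\le(1+u)^{1/2}(1-\tau u)\le(1+u/2)(1-\tau u)\le1 .
$$
\end{proof}

\section{The chain decomposition}

\noindent
Let $L>1$, let $A,B\subset[0,L]$ be disjoint measurable sets, and let
$G=[0,L]\setminus(A\cup B)$. Set
$$
a=|A|,\qquad b=|B|,\qquad\gamma=|G|,\qquad\e=1-\gamma .
$$
We abbreviate $U(A,B)$, $V(A,B)$, and $K(A,B)$ to $U$, $V$, and $K$. Thus,
$K=\{x<a,\ y\ge a+\gamma\}$. All the measures to which we shall apply
Lemma~\ref{Layer} are concentrated on $\{y-x\le1\}$, and hence they vanish on $K$
if $\gamma\ge1$. So we assume that $\e>0$.

For $r\in[0,1)$, the set $\Gamma_r=(r+\mathbb Z)\cap[0,L]$ will be called a
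{\it chain}. Its {\it end points} are its point in $[0,1)$ and its point in
$(L-1,L]$. For any measurable $X\subset[0,L]$,
$$
|X|=\int_0^1\#(X\cap\Gamma_r)\,dr .
$$
We say that $x$ and $y$ are {\it neighbours} if $0<|x-y|<1$. The points of two
different chains alternate, and two points of their union are neighbours
exactly when they are consecutive in this union. In particular, every
$x\in[0,L]\setminus\Gamma_r$ has one or two neighbours in $\Gamma_r$. It has two
if $x\in[1,L-1]$. If it has only one, this neighbour is an end point of
$\Gamma_r$.

The set of those $r$ for which $\Gamma_r\cap G=\emptyset$ has measure at least
$\e$. Choose a subset $R$ of it with $|R|=\e$, in such a way that
\begin{equation}\label{choice}
\{r:\Gamma_r\subset A\}\subset R\qquad\text{or}\qquad
R\subset\{r:\Gamma_r\subset A\}.
\end{equation}
Split $R$ into the sets $R_A$, $R_B$, $R_M$, according to whether $\Gamma_r$ is
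contained in $A$, is contained in $B$, or meets both. Denote their measures by
$\alpha$, $\beta$, $\mu$, so that $\alpha+\beta+\mu=\e$. Further, let $R_G$ be
the set of those $r$ for which $\Gamma_r$ has exactly one point outside $A$, and
this point belongs to $G$ and is not an end point. Let $X_A$, $X_B$, $X_M$, $X_G$
be the unions of the corresponding chains. Finally, set
$$
\sigma=|R_G|,\qquad a_1=|(A\setminus X_A)\cap[1,L-1]|,
$$
$$
\xi=a-\e+\beta=a-\alpha-\mu .
$$

\begin{lem}\label{Count} We have $V\ge\mu$ and
\begin{equation}\label{count}
U\ge\frac{\e^2}2+\int_{a-\e}^{\xi}x\,dx+\int_{a-\alpha}^a(L-1-x)\,dx
+\beta a_1+\mu\sigma .
\end{equation}
\end{lem}
\begin{proof}
If $r\in R_M$, then $\Gamma_r$ contains two consecutive points, one in $A$ and
the other in $B$. Hence $V\ge\mu$. To estimate $U$, we consider five disjoint
classes of pairs of neighbours $(x,y)\in A\times B$.

(i) $x\notin X_A$, $y\in X_B$. Each $x\in A\setminus X_A$ has a neighbour in
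every chain $\Gamma_r$, $r\in R_B$, and it has two if $x\in[1,L-1]$. The measure
of this class is thus at least $\beta(a-|X_A|+a_1)$.

(ii) $x\in X_A$, $y\notin X_B$. In the same way, the measure is at least
$\alpha(b-|X_B|)$.

(iii) $x\in X_A$, $y\in X_B$. Two different chains $\Gamma_r$, $\Gamma_{r'}$ give
$\#\Gamma_r+\#\Gamma_{r'}-1$ pairs of neighbours. So the measure is
$\beta|X_A|+\alpha|X_B|-\alpha\beta$.

(iv) $x,y\in X_M$. If $r<r'$ belong to $R_M$, then $\Gamma_r\cup\Gamma_{r'}$
meets $A$ and $B$ but not $G$. Hence it contains two consecutive points, one in
$A$ and the other in $B$. The measure is at least $\mu^2/2$.

(v) $x\in X_G$, $y\in X_M$. Let $r\in R_G$, $r'\in R_M$, and
$y\in\Gamma_{r'}\cap B$. Either $y$ has two neighbours in $\Gamma_r$, or its only
neighbour is an end point of $\Gamma_r$. In both cases it has a neighbour in
$\Gamma_r\cap A$. The measure is at least $\mu\sigma$.

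Adding up, we obtain
$$
U\ge\beta a+\alpha b-\alpha\beta+\frac{\mu^2}2+\beta a_1+\mu\sigma .
$$
Since $L-1-a=b-\e$, the two integrals in (\ref{count}) are equal to
$\beta(a-\e)+\beta^2/2$ and $\alpha(b-\e)+\alpha^2/2$. As $\mu=\e-\alpha-\beta$,
the last inequality coincides with (\ref{count}).
\end{proof}

For $\theta\ge0$ and $x\in\mathbb R$, set
$$
w_\theta(x)=\min(x,\ \theta,\ L-1-x).
$$

\begin{teo}\label{GR1} Let $L>1$ and $\theta\ge0$. Then, for any nonnegative
$f\in L^p[0,L]$,
\begin{equation}\label{gr1}
\En(\Sigma)+\int_0^{L-1}w_\theta(x)\Delta(x)\,dx\le U(f)+\theta V(f).
\end{equation}
\end{teo}
\begin{proof}
The left hand side is $\int E\,d\nu_\theta$, where $\nu_\theta$ is the sum of the
Lebesgue measure on $\Sigma$ and the image of the measure $w_\theta(x)\,dx$ on
$(0,L-1)$ under $x\mapsto(x,x+1)$.

The set $K\cap\{y-x<1\}$ is a triangle of area $\e^2/2$. To get $K\cap\Sigma$ we
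remove from it the disjoint parts where $x\le0$ and where $y\ge L$. Their areas
are $l_1^2/2$ and $l_2^2/2$, with $l_1=(\e-a)_+$ and $l_2=(\e-b)_+$. On the other
hand, the parts of the interval $J=(a-\e,a)$ lying outside $[0,L-1]$ are
$(-l_1,0)$ and $(L-1,L-1+l_2)$. The integrals of $w_\theta$ over them are
$-l_1^2/2$ and $-l_2^2/2$. Thus,
\begin{equation}\label{cut}
\nu_\theta(K)=\frac{\e^2-l_1^2-l_2^2}2+\int_{J\cap[0,L-1]}w_\theta(x)\,dx
=\frac{\e^2}2+\int_Jw_\theta(x)\,dx .
\end{equation}
We estimate $w_\theta(x)$ from above by $x$ on $(a-\e,\xi)$, by $\theta$ on the
interval $(\xi,a-\alpha)$, whose length is $\mu$, and by $L-1-x$ on
$(a-\alpha,a)$. Lemma~\ref{Count} then gives
\begin{equation}\label{sets}
\nu_\theta(K)\le U+\theta V .
\end{equation}
It remains to apply Lemma~\ref{Layer}.
\end{proof}

\begin{rem}
For $\theta=0$, (\ref{gr1}) is the Garsia--Rodemich inequality (\ref{gr}). The
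additional term is a substitute for the inequality $V(f^*)\le V(f)$, which fails
for every nonconstant $1$-periodic function if $L\ge2$.
\end{rem}

So far we have not used the terms $\beta a_1+\mu\sigma$ in (\ref{count}). They
give a further gain, which will be needed for $p<2$. Let
$$
T=\{(x,y):\ \tau<x<1<y<x+\tau\}.
$$

\begin{teo}\label{GR2} Let $L\ge4$. Then, for any nonnegative $f\in L^p[0,L]$,
\begin{equation}\label{gr2}
\En(\Sigma)+\frac{16}{25}\,\En(T\cup T')+\int_0^{L-1}w_\tau(x)\Delta(x)\,dx
\le U(f)+\tau V(f).
\end{equation}
\end{teo}
\begin{proof}
Set $S=U+\tau V-\nu_\tau(K)$. By Lemma~\ref{Layer}, it suffices to prove that
$$
S\ge\frac{16}{25}\,|K\cap(T\cup T')| .
$$
We know from (\ref{sets}) that $S\ge0$. If $K$ meets $T$, then $a+\gamma<1+\tau$,
and if $K$ meets $T'$, then $b+\gamma<1+\tau$. Since $L\ge4$, it cannot meet
both. Interchanging $A$ and $B$ does not change $S$, and it interchanges
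$|K\cap T|$ and $|K\cap T'|$. So we may assume that $K$ meets $T$. Then $a>\tau$
and
$$
d=\min(a,1)+\tau-a-\gamma>0 .
$$
The set $K\cap T$ lies in the triangle
$\{x<\min(a,1),\ y\ge a+\gamma,\ y-x<\tau\}$ of area $d^2/2$. Thus, we have to
show that
\begin{equation}\label{goal}
S\ge\frac8{25}\,d^2 .
\end{equation}
Observe that
\begin{equation}\label{dd}
d\le\tau-\gamma\qquad\text{and}\qquad d\le\e+\tau-a .
\end{equation}
Set
$$
k=\frac{8d}{15},\qquad t=(\tau-\xi)_+,\qquad z=V-\mu+L\alpha,\qquad u=(d-t-z)_+ .
$$

We subtract (\ref{cut}) from (\ref{count}). On $(a-\e,\xi)$ we use
$w_\tau(x)\le x$, and on $(\xi,a)$ we use $w_\tau(x)\le\tau-(\tau-x)_+$. Since
$a>\tau$, we have $\int_\xi^a(\tau-x)_+\,dx=t^2/2$, and hence
$$
S\ge\frac{t^2}2+(L-1-a-\tau)\alpha+\tau(V-\mu)+\beta a_1+\mu\sigma .
$$
By (\ref{dd}), $k<d\le\tau$ and $a\le1+\tau-d$. Therefore
$$
\begin{aligned}
L-1-a-\tau-kL&\ge4(1-k)-2-2\tau+d\\
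&=2-2\tau-\frac{17}{15}\,d\ge2-\frac{47}{15}\,\tau>0 .
\end{aligned}
$$
It follows that
\begin{equation}\label{S1}
S\ge\frac{t^2}2+kz+\beta a_1+\mu\sigma .
\end{equation}

We prove now that
\begin{equation}\label{S2}
\beta a_1+\mu\sigma\ge ku-\frac{k^2}4 .
\end{equation}
This is obvious if $u=0$. Let $u>0$. Then $\alpha<d/4$, while by (\ref{dd})
\begin{equation}\label{eps}
\e\ge1-\tau+d=\tau^2+d\ge(1+\tau)d .
\end{equation}
In particular, $\alpha<\e$. By (\ref{choice}), every $r$ with $\Gamma_r\subset A$
belongs to $R_A$.

Let $r\notin R_A$. From each end point of $\Gamma_r$ that lies in $A$, move along
the chain up to the first point outside $A$. If this point is in $G$, mark it. If
it is in $B$, mark the last step made. The two end points produce different
marks, unless $r\in R_G$. Integrating with respect to $r$, we get
$$
a-|X_A|-a_1\le\gamma+V+\sigma .
$$
Since $|X_A|\le(L+1)\alpha$ and $a=\xi+\alpha+\mu$, this and (\ref{dd}) give
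$$
a_1+\sigma\ge\xi-\gamma-z\ge\tau-t-\gamma-z\ge u .
$$
Every chain has at least four points. Hence, for $r\in R_G$, the chain $\Gamma_r$
has a point of $A$ which is not an end point, and therefore $a_1\ge\sigma$.
Considering separately the cases $\mu\ge\beta$ and $\mu<\beta$, we deduce that
$$
\beta a_1+\mu\sigma\ge\min\Big(\beta,\ \frac{\beta+\mu}2\Big)(a_1+\sigma).
$$
By (\ref{dd}) and (\ref{eps}),
$$
\beta=\xi-a+\e\ge d-t\ge u,\qquad
\frac{\beta+\mu}2=\frac{\e-\alpha}2\ge\Big(\tau+\frac34\Big)\frac d2\ge k .
$$
Thus, $\beta a_1+\mu\sigma\ge\min(u^2,ku)$, which implies (\ref{S2}).

Finally, $t^2/2\ge kt-k^2/2$ and $t+z+u\ge d$. By (\ref{S1}) and (\ref{S2}),
$$
S\ge kd-\frac34\,k^2=\frac8{25}\,d^2 ,
$$
and (\ref{goal}) is proved.
\end{proof}

\section{The lower bounds}

\noindent
In both examples below, the function takes its largest value on a short
interval, and a set of zeros of the same measure is spread evenly over a long
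interval. No shift produces a large overlap of these two sets. After
rearrangement, one shift carries the short interval entirely into the zero set.

\begin{teo}\label{Lower} For any $1\le p<\infty$,
\begin{equation}\label{low1}
C_p(\delta)^p\ge\frac27\,\f^p,\qquad 0<\delta\le\frac12,
\end{equation}
and
\begin{equation}\label{low2}
C_p(1)^p\ge\frac13\,2^p .
\end{equation}
\end{teo}
\begin{proof}
Let $L=1/\delta$, $n=\lceil\f^p\rceil$, and $\e=1/n$. Set
$$
Z=\bigcup_{j=1}^n\,[j\e,\ j\e+\e^2)\subset[\e,1+\e).
$$
Then $|Z|=\e$, and any interval of length $\e$ meets $Z$ in a set of measure at
most $\e^2$. Define $f$ on $[0,L]$ by
$$
f(x)=\begin{cases}
\f^2&\text{if } 0\le x<\e,\\
0&\text{if } x\in Z\ \text{ or }\ x\ge1+\e,\\
1&\text{otherwise}.
\end{cases}
$$
We have $f^*=\f^2$ on $[0,\e)$ and $f^*=0$ on $[1,L]$. Hence
$V(f^*)\ge\f^{2p}\e$.

Let $0<h\le1$. If $x<\e$, then $x+h<1+\e$. So $|f(x+h)-f(x)|$ equals $\f^2$ if
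$x+h\in Z$, and it is at most $\f^2-1=\f$ otherwise. For $\e\le x<1+\e$ this
difference is at most $1$, and for $x\ge1+\e$ it vanishes. Thus,
$$
\Omega(f)\le\f^{2p}\e^2+\f^p\e+1 .
$$
The number $s=\f^p\e$ belongs to $[1/2,1]$, and therefore
$$
\frac{V(f^*)}{\Omega(f)}\ge\frac{s}{1+s+s^2}\,\f^p\ge\frac27\,\f^p .
$$
By Lemma~\ref{Scale}(2), this proves (\ref{low1}).

Now let $n\ge2$ be arbitrary, $\e=1/(n+1)$, and
$$
Z=\bigcup_{j=1}^n\,[j\e,\ j\e+\e/n).
$$
Define $f$ on $[0,1]$ to be $2$ on $[0,\e)$, $0$ on $Z$, and $1$ elsewhere. Since
$|Z|=\e$, the shift $1-\e$ gives $\omega(f^*;1)_p^p\ge2^p\e$. For any $h>0$, the
difference $|f(x+h)-f(x)|$ vanishes outside $[0,\e)\cup Z\cup(Z-h)$. It exceeds
$1$ only on $[0,\e)\cap(Z-h)$, which has measure at most $\e/n$. Hence
$\omega(f;1)_p^p\le3\e+2^p\e/n$. Letting $n\to\infty$, we obtain (\ref{low2}).
\end{proof}

\section{The main inequality}

\noindent
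The weight $w_\theta$ in (\ref{gr1}) vanishes at the end points of $[0,L-1]$. The
next lemma recovers the missing part of $\int\Delta$. Set
$$
P=\{(x,y)\in\Sigma:\ y<1\},\qquad Q=\{(x,y)\in\Sigma:\ x<1<y\}.
$$

\begin{lem}\label{End} Let $L\ge2$ and $\lambda\ge1$, and assume that $c_1,c_2$
satisfy (\ref{convex}). Then
\begin{equation}\label{end1}
\int_0^{L-1}(1-\lambda x)_+\,\Delta(x)\,dx\le c_1\En(P)+\frac{c_2}\lambda\,\En(Q)
\end{equation}
and
\begin{equation}\label{end2}
\int_0^{L-1}\big(1-\lambda(L-1-x)\big)_+\,\Delta(x)\,dx
\le c_1\En(P')+\frac{c_2}\lambda\,\En(Q').
\end{equation}
\end{lem}
\begin{proof}
Let $0<\lambda x<m<1$. Since $f^*(x+1)\ge f^*(\lambda x+1)$, we have
$$
\Delta(x)\le c_1E(x,m)+c_2E(m,\lambda x+1).
$$
Here $(x,m)\in P$ and $(m,\lambda x+1)\in Q$. We integrate over all such $x$ and
$m$, and substitute $y=\lambda x+1$ in the last term. This gives (\ref{end1}). We
have used only that $f^*$ is non-increasing. So the same argument applies to the
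function $-f^*(L-x)$, and it gives (\ref{end2}).
\end{proof}

\begin{teo}\label{Main} Let $0<\delta\le1/4$. Then, for any $1\le p<\infty$ and
any $f\in L^p[0,1]$,
\begin{equation}\label{main}
\omega(f^*;\delta)_p\le\frac{1+\sqrt5}2\;\omega(f;\delta)_p .
\end{equation}
If $p\ge2$, then (\ref{main}) holds for all $0<\delta\le1/3$. For each of these
values of $\delta$, the constant cannot be replaced by a smaller one independent
of $p$.
\end{teo}
\begin{proof}
The optimality follows from (\ref{low1}) by letting $p\to\infty$. Set
$\lambda=\f^{p-1}$. By Lemma~\ref{Scale} and (\ref{UV}), and since
$\lambda(1+\tau)=\f^p$, it suffices to prove that
\begin{equation}\label{main1}
\int_0^{L-1}\Delta(x)\,dx\le\lambda\big(U(f)+\tau V(f)\big)
\end{equation}
for nonnegative $f\in L^p[0,L]$, where $L\ge3$ if $p\ge2$, and $L\ge4$ if $p<2$.

Denote
$$
\Sigma_0=\{(x,y)\in\Sigma:\ x>1,\ y<L-1\}
$$
and
$$
\psi(x)=(1-\lambda x)_++\big(1-\lambda(L-1-x)\big)_+ .
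$$
Since $L\ge3$, the sets $P$, $Q$, $P'$, $Q'$, $\Sigma_0$ are pairwise disjoint.
By Lemma~\ref{Convex}(b), we can apply Lemma~\ref{End} with $c_1=\lambda$ and
$c_2=\lambda^2$. We obtain
\begin{equation}\label{main2}
\int_0^{L-1}\psi(x)\Delta(x)\,dx\le\lambda\,\En(\Sigma\setminus\Sigma_0).
\end{equation}

Assume first that $p\ge2$. Then $\lambda\tau\ge1$, and hence
$\lambda w_\tau+\psi\ge1$ on $[0,L-1]$. In this case (\ref{main1}) follows from
(\ref{main2}) and Theorem~\ref{GR1} with $\theta=\tau$.

Let now $1\le p<2$ and $L\ge4$. Then $\lambda\tau<1$. Set
$\rho=1-\lambda w_\tau-\psi$. We have $\rho(L-1-x)=\rho(x)$ and
$$
\rho(x)=\begin{cases}
0&\text{if } 0<x\le\tau,\\
\min(\lambda x,1)-\lambda\tau&\text{if } \tau<x<1,\\
1-\lambda\tau&\text{if } 1\le x\le L-2 .
\end{cases}
$$
To estimate the integral of $\rho\Delta$, we use the inequality
\begin{equation}\label{split}
\Delta(x)\le2^{p-1}\big(E(x,m)+E(m,x+1)\big),\qquad x<m<x+1 .
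\end{equation}
Let $\kappa$ and $\eta$ be as in Lemma~\ref{Num}.

For $\tau<x<1$ we average (\ref{split}) over $m\in(1,x+\tau)$. The length of this
interval is $x-\tau^2$. The function $\rho(x)/(x-\tau^2)$ increases on
$(\tau,1/\lambda)$ and decreases on $(1/\lambda,1)$, so that
$$
2^{p-1}\,\frac{\rho(x)}{x-\tau^2}\le\lambda\kappa,\qquad\tau<x<1 .
$$
Moreover, $(x,m)\in T$, and $(m,x+1)$ belongs to the set
$$
H=\{(x,y):\ 1<x<y<2\}.
$$
Thus,
\begin{equation}\label{main3}
\int_0^1\rho(x)\Delta(x)\,dx\le\lambda\kappa\big(\En(T)+\En(H)\big).
\end{equation}
By reflection,
\begin{equation}\label{main4}
\int_{L-2}^{L-1}\rho(x)\Delta(x)\,dx\le\lambda\kappa\big(\En(T')+\En(H')\big).
\end{equation}

For $1<x<L-2$ we average (\ref{split}) over all $m\in(x,x+1)$. Now
$(x,m)\in\Sigma_0\setminus H'$ and $(m,x+1)\in\Sigma_0\setminus H$. Hence
\begin{equation}\label{main5}
\int_1^{L-2}\rho(x)\Delta(x)\,dx\le
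\lambda\eta\big(\En(\Sigma_0\setminus H')+\En(\Sigma_0\setminus H)\big).
\end{equation}

Since $L\ge4$, the sets $H$ and $H'$ are disjoint subsets of $\Sigma_0$, and
$T\cap T'=\emptyset$. In the sum of (\ref{main3})--(\ref{main5}), the points of
$H\cup H'$ have weight $\lambda(\kappa+\eta)$, and the other points of $\Sigma_0$
have weight $2\lambda\eta$. By Lemma~\ref{Num},
$$
\int_0^{L-1}\rho(x)\Delta(x)\,dx\le
\lambda\Big(\En(\Sigma_0)+\frac{16}{25}\,\En(T\cup T')\Big).
$$
Using (\ref{main2}) and the identity $1=\psi+\rho+\lambda w_\tau$, we conclude that
$$
\int_0^{L-1}\Delta(x)\,dx\le\lambda\bigg(\En(\Sigma)+\frac{16}{25}\,\En(T\cup T')
+\int_0^{L-1}w_\tau(x)\Delta(x)\,dx\bigg).
$$
By Theorem~\ref{GR2}, this implies (\ref{main1}).
\end{proof}

\section{The case of large steps}

\noindent
If $2\le L<3$, the sets $Q$ and $Q'$ overlap. For $p\ge3$ this does not affect
the constant.

\begin{teo}\label{Half} Let $p\ge2$ and $0<\delta\le1/2$. Then
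\begin{equation}\label{half}
C_p(\delta)^p\le2\f^{p-2}+1 .
\end{equation}
In particular, (\ref{main}) holds for all $p\ge3$ and $0<\delta\le1/2$, and its
constant is the best one independent of $p\ge3$.
\end{teo}
\begin{proof}
Let $L\ge2$, $\lambda=2\f^{p-2}$, and $\theta=1/\lambda$. On $[0,L-1]$ we have
$$
1\le\lambda w_\theta(x)+(1-\lambda x)_++\big(1-\lambda(L-1-x)\big)_+ .
$$
By Lemma~\ref{Convex}(c), Lemma~\ref{End} applies with $c_1=\lambda$ and
$c_2=\lambda^2/2$. Hence
$$
\frac{V(f^*)}\lambda\le\int_0^{L-1}w_\theta(x)\Delta(x)\,dx+\En(P)+\En(P')
+\frac{\En(Q)+\En(Q')}2 .
$$
The sets $P$, $P'$, and $Q\cup Q'$ are pairwise disjoint. Thus, by
Theorem~\ref{GR1} and (\ref{UV}), $V(f^*)\le(\lambda+1)\Omega(f)$. By
Lemma~\ref{Scale}, this proves (\ref{half}). Finally,
$\f^p-2\f^{p-2}=\f^{p-3}\ge1$ for $p\ge3$, and the optimality follows from
(\ref{low1}).
\end{proof}

The following estimate holds without any restriction on the parameters.

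\begin{teo}\label{All} For all $1\le p<\infty$ and $0<\delta\le1$,
\begin{equation}\label{all}
C_p(\delta)^p\le\frac{10}{11}\,2^p .
\end{equation}
\end{teo}
\begin{proof}
Let $L>1$, and let $\nu$ be the measure on $\Sigma$ with density
$\chi_{\{x<L-1\}}+\chi_{\{y>1\}}$. Integrating (\ref{split}) over $m\in(x,x+1)$
and $x\in(0,L-1)$, we get
$$
V(f^*)\le2^{p-1}\int E\,d\nu .
$$

We use the notation of Section 3 and of the proof of Theorem~\ref{GR1}. Let
$J_0=J\cap[0,L-1]$ and $N=|J_0|=\e-l_1-l_2$. Then
$$
\nu(K)=\int_{J_0}\big((x+1-a-\gamma)+(a-x)\big)\,dx=\e N .
$$
If $N>0$ and $x_0$ is the left end point of $J_0$, then, since $N\le1$,
$$
w_{1/4}(x_0+Ns)\ge N\min(s,\ 1/4,\ 1-s),\qquad 0\le s\le1 .
$$
So the integral of $w_{1/4}$ over $J_0$ is at least $3N^2/16$. By (\ref{cut}),
$$
\nu_{1/4}(K)\ge\frac{\e^2-(\e-N)^2}2+\frac3{16}N^2=\e N-\frac5{16}N^2
\ge\frac{11}{16}\,\nu(K).
$$
Applying (\ref{sets}), Lemma~\ref{Layer}, and (\ref{UV}), we obtain
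$$
V(f^*)\le2^{p-1}\cdot\frac{16}{11}\cdot\frac54\,\Omega(f).
$$
By Lemma~\ref{Scale}, this gives (\ref{all}).
\end{proof}

\begin{cor}\label{Two} If $0<\delta\le1/2$, then
$$
\f\le C(\delta)\le2\sqrt{10/11}<1.91 .
$$
On the other hand, $C(\delta)\le2$ for all $0<\delta\le1$, and $C(1)=2$.
\end{cor}
\begin{proof}
Let $\delta\le1/2$. If $p\le2$, then $C_p(\delta)\le2\sqrt{10/11}$ by
(\ref{all}). If $p\ge2$, then (\ref{half}) gives
$C_p(\delta)^p\le3\f^{p-2}\le3^{p/2}$. The other assertions follow from
(\ref{all}) and Theorem~\ref{Lower}.
\end{proof}

\begin{rem}\label{open}
In the range $\delta\le1/2$ considered by Oswald and Wik, we have neither proved
nor disproved (\ref{main}) in two cases: $1\le p<2$ with $\delta>1/4$, and
$2\le p<3$ with $\delta>1/3$. For $p=1$, $\delta=1/2$, and characteristic
functions of sets of measure $1/2$, the question is a symmetric variant of the
minimum overlap problem of Erd\H os \cite{Er}. Nor have we found $C_p(\delta)$
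for an individual $p$. For $\delta\le1/4$, our results give
$$
\Big(\frac27\Big)^{1/p}\f\le C_p(\delta)\le\f .
$$
\end{rem}

\end{document}
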